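\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\cO}{\mathcal O}
\newcommand{\Db}{\mathrm D^b}
\newcommand{\HH}{\mathrm H}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Derived equivalences and motivic hard Lefschetz]{Derived equivalences and a motivic hard Lefschetz theorem for hyper-K\"ahler varieties}
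\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective hyper-K\"ahler variety of any deformation type, of Picard number at least two and without isotropic divisor classes. Let $Y$ be a Fourier--Mukai partner of $X$ that is not birational to $X$. We prove that $X$ and $Y$ have Chow--K\"unneth decompositions satisfying the hard Lefschetz theorem modulo rational equivalence, that an invertible ungraded correspondence matches these decompositions weight by weight, and that the Chow motives $\h^2(X)$ and $\h^2(Y)$ are isomorphic. The same holds for any equivalence of non-zero rank when the Picard number is at least three. The Lefschetz operators come from relations between autoequivalences, which are supplied by the units of a real quadratic field. This is a partial result towards Orlov's conjecture for hyper-K\"ahler varieties.
\end{abstract}

\maketitle

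\section*{Introduction}

\subsection*{Orlov's conjecture for hyper-K\"ahler varieties}
Orlov \cite{orlov} conjectured that derived equivalent smooth projective varieties have isomorphic rational Chow motives. The Mukai vector of a Fourier--Mukai kernel is an invertible correspondence, but it has components in all codimensions. The problem is to replace it with a correspondence of pure codimension.

For K3 surfaces the conjecture is a theorem of Huybrechts \cite{huy-motives}. Fu and Vial \cite{fv} showed that the isomorphism can be chosen to respect the Frobenius algebra structures, and they raised the same question for hyper-K\"ahler varieties. In higher dimension, Taelman \cite{taelman} proved that derived equivalent hyper-K\"ahler varieties have isomorphic Hodge structures in each degree. Their homological motives are isomorphic as algebra objects, by Maulik--Shen--Yin \cite{msy} for $K3^{[n]}$-type and by Abuaf \cite{abuaf} in general. Lifts to Chow motives are obtained in \cite{msy} for moduli spaces of sheaves on K3 surfaces, assuming Franchetta-type conjectures.

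The proof in \cite{fv} is a weight argument. It starts from Murre's Chow--K\"unneth decomposition of a surface and follows the Mukai vector through the summands. In higher dimension there is no general construction of such a decomposition. We show that the derived equivalence itself can provide one, on both varieties at once. We need the following condition on the Picard number $\rho$ and the Beauville--Bogomolov form $q$:
\begin{equation}\tag{$*$}\label{star}
\rho(X)\ge 3,\quad\text{or}\quad \rho(X)=2\text{ and $q$ does not represent zero on }\NS(X).
\end{equation}
The \emph{rank} of an equivalence is the rank of its kernel.

\begin{mainthm}\label{thm:main}
Let $\Phi\colon \Db(X)\to\Db(Y)$ be an equivalence of non-zero rank between hyper-K\"ahler varieties of dimension $2n$. Assume \eqref{star}, and let $\ell$ be an ample class on $X$. Then there exist a class $\ell'\in\NS(Y)_\Q$, self-dual Chow--K\"unneth decompositions $(\pi^i_X)$ and $(\pi^i_Y)$, and an invertible correspondence $\Theta\in\CH^*(X\times Y)$ with the following properties.
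\begin{enumerate}[(i)]
\item For $0\le i\le 2n$, the morphisms
\[
\ell^{\,2n-i}\colon \h^i(X)\to\h^{4n-i}(X)(2n-i),\qquad \ell'^{\,2n-i}\colon \h^i(Y)\to\h^{4n-i}(Y)(2n-i)
\]
are isomorphisms of Chow motives.
\item We have $\Theta\circ\ell=\ell'\circ\Theta$ and $\Theta\circ\pi_X^i=\pi_Y^i\circ\Theta$ for all $i$. In particular, $\CH^*(\h^i(X))\simeq\CH^*(\h^i(Y))$ as ungraded groups for each $i$.
\item The component $\Theta_0\in\CH^{2n}(X\times Y)$ of $\Theta$ induces an isomorphism of Chow motives $\h^i(X)\simeq\h^i(Y)$, with inverse ${}^t\Theta_0$, for $i\le 2$ and for $i\ge 4n-2$.
\item For any $i$ such that $\h^i(X)$ is finite-dimensional in the sense of Kimura, $\Theta_0$ induces an isomorphism $\h^i(X)\simeq \h^i(Y)$.
\end{enumerate}
\end{mainthm}

There is no assumption on the deformation type, and no Lagrangian fibration or description as a moduli space is used. When $X$ has no isotropic divisor class, and hence no Lagrangian fibration, we can account for every equivalence.

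\begin{maincor}\label{cor:main}
Let $X$ be a hyper-K\"ahler variety with $\rho(X)\ge2$ and no non-zero isotropic divisor class. Let $Y$ be a smooth projective variety with $\Db(X)\simeq\Db(Y)$. Then the conclusions of Theorem~\ref{thm:main} hold, or else $X$ and $Y$ are birational and $\h(X)\simeq\h(Y)$ as Frobenius algebra objects.
\end{maincor}

\subsection*{Relations between autoequivalences}
Statement (i) is the analogue of K\"unnemann's theorem for abelian varieties \cite{kunnemann}. For Hilbert schemes of K3 surfaces it follows from the work of Oberdieck \cite{oberdieck}. Our model is Beauville's treatment of abelian varieties \cite{beauville}, where an action of $\SL_2$ on Chow groups is deduced from Mukai's relations \cite{mukai} between the Fourier transform and a polarization.

For an arbitrary equivalence of hyper-K\"ahler varieties, no such relation is given in advance. However, the Picard groups of $X$ and $Y$ act on cohomology through opposite unipotent groups. Under \eqref{star}, suitable subgroups act as elementary matrices in $\SL_2(K)$, where $K$ is a real quadratic field, and the units of $K$ give many relations between these matrices. Units play the same role in Serre's work on the congruence subgroup problem \cite{serre}, and congruence properties have been applied to Bloch's conjecture for K3 surfaces by Chen and Li \cite{chenli}. Here we only need the elementary Proposition~\ref{prop:units}. The relations are lifted from cohomology to Chow groups by the following auxiliary theorem.

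\begin{mainthm}\label{thm:graded}
Let $\Phi\colon\Db(X)\to\Db(Y)$ be an equivalence between hyper-K\"ahler varieties, with kernel $E$, whose action $\Phi^{\HH}$ on cohomology preserves degrees.
\begin{enumerate}[(i)]
\item The varieties $X$ and $Y$ are birational.
\item If $X=Y$ and $\Phi^\HH=\id$, then $v(E)\in\CH^*(X\times X)$ is the class of the graph of an automorphism of $X$ that acts trivially on cohomology.
\end{enumerate}
\end{mainthm}

For K3 surfaces, (ii) goes back to Huybrechts \cite{huy-spherical}. The idea of deforming a kernel to a general non-algebraic fibre is due to Huybrechts--Macr\`i--Stellari \cite{hms}. Statement (i) is of the kind studied by Lieblich and Olsson \cite{lo}, and deformations of kernels between hyper-K\"ahler manifolds are used by Markman \cite{markman}. To treat an arbitrary deformation type, we vary a Brauer class together with the complex structure.

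\subsection*{What is not proved}
We do not prove Orlov's conjecture for $X$ and $Y$. For $3\le i\le 4n-3$ we cannot exclude components of $\Theta\circ\pi^i_X$ of codimension less than $2n$. Murre's vanishing conjecture \cite{murre} for $X\times Y$ predicts that they are zero, and in that case $\Theta_0$ is an isomorphism $\h(X)\simeq\h(Y)$; see \S\ref{ss:proof}. We also do not show that the decompositions or $\Theta_0$ are multiplicative. Finally, the method does not apply in Picard number one, where the two unipotent groups may generate a free group.

\subsection*{Notation and conventions}
We work over $\C$, hyper-K\"ahler varieties are projective, and Chow groups have rational coefficients. A Chow--K\"unneth decomposition is \emph{self-dual} if ${}^t\pi^i=\pi^{4n-i}$.

For $\gamma\in\CH^*(X\times Y)$, we write $\gamma_k\in\CH^{2n+k}(X\times Y)$ for its component of \emph{degree}~$k$. Degrees add under composition. We put $\gamma^\dagger=\sum_k(-1)^k\,{}^t\gamma_k$. A divisor class $\ell\in\NS(X)_\Q=\CH^1(X)$ is identified with the correspondence $\Delta_*\ell$ of degree $1$.

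If $E$ is the kernel of an equivalence, its Mukai vector is $v(E)=\ch(E)\sqrt{\mathrm{td}_{X\times Y}}$. The inverse equivalence has kernel $E^\vee[2n]$, so $v(E)^{-1}=v(E)^\dagger$.

\section{The action on cohomology}

This section collects what we need about the Looijenga--Lunts--Verbitsky algebra. Let
\[
\widetilde\HH(X)=\Q\alpha\oplus\HH^2(X,\Q)\oplus\Q\beta,
\]
where $\alpha$ and $\beta$ are isotropic Hodge classes orthogonal to $(\HH^2(X,\Q),q)$, with $(\alpha,\beta)=-1$. We write $a\wedge b$ for the endomorphism $x\mapsto (b,x)a-(a,x)b$.

\begin{thm}[{Looijenga--Lunts \cite{ll}, Verbitsky \cite{verb-coh}, Taelman \cite[Theorems A, B and \S\S3--4]{taelman}}]\label{thm:llv}
\leavevmode
\begin{enumerate}[(i)]
\item The Lie algebra $\mathfrak{so}(\widetilde\HH(X))$ acts on $\HH^*(X,\Q)$, compatibly with parallel transport. For $x\in\HH^2$, the element $\beta\wedge x$ acts as cup product with $x$. The element with eigenvalues $-2,0,2$ on $\alpha,\HH^2,\beta$ acts on $\HH^i$ by $i-2n$. The Weil operator is given by an element of $\mathfrak{so}(\HH^2(X,\C))$.
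\item The subalgebra generated by $\HH^2$ embeds equivariantly in $\mathrm{Sym}^n\widetilde\HH(X)$. The class $[\pt]$ goes to a multiple of $\beta^n$, and the Mukai pairing is a multiple of the induced pairing.
\item For every equivalence $\Phi\colon\Db(X)\to\Db(Y)$ there is a Hodge similitude $\varphi\colon\widetilde\HH(X)\to\widetilde\HH(Y)$ such that $\Phi^\HH$ is equivariant for the isomorphism of Lie algebras induced by $\varphi$. On the subalgebra in (ii), $\Phi^\HH$ is a multiple of $\mathrm{Sym}^n\varphi$.
\end{enumerate}
\end{thm}

Given $\Phi$, we put $c=\varphi^{-1}(\beta_Y)$. It is an isotropic Hodge class in $\widetilde\HH(X)$.

\begin{lem}\label{lem:cusps}
\leavevmode
\begin{enumerate}[(i)]
\item The rank of $\Phi$ is non-zero if and only if $(\beta,c)\ne0$.
\item If $c\in\Q\beta$, then the composite of $\Phi$ with the tensor product by some line bundle preserves cohomological degrees.
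\item If $\NS(X)$ has no non-zero isotropic class and $(\beta,c)=0$, then $c\in\Q\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
The rank is $\chi(\cO_y,\Phi(\cO_x))$, which is a non-zero multiple of $(\beta,c)^n$ by Theorem~\ref{thm:llv}. This gives (i). For (iii), write $c=x+m\beta$ with $x\in\NS(X)_\Q$. Then $q(x)=0$, so $x=0$.

For (ii), the isotropic Hodge class $\varphi(\alpha)$ is not orthogonal to $\beta_Y$. It is therefore a multiple of $\exp(\beta_Y\wedge B)\alpha_Y$ for some $B\in\NS(Y)_\Q$, and $e^{-B}\Phi^\HH$ preserves degrees. We have $\Phi^\HH[\pt]=m[\pt]$ with $m=\chi(\cO_Y,\Phi(\cO_x))\in\Z$. The same holds for $\Phi^{-1}$, so $m=\pm1$. Since $\Phi^\HH$ preserves the Mukai pairing, $v(\Phi(\cO_X))=\pm(1+B+\cdots)$. Hence $B$ is the class of a line bundle.
\end{proof}

\section{Equivalences that preserve the degree}

In this section we prove Theorem~\ref{thm:graded}. Put $W=X\times Y$ and $\Lambda=\C[[t]]$.

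As $\Phi^\HH$ preserves degrees, $\varphi$ respects the three summands of $\widetilde\HH$. So there is a Hodge similitude $\psi\colon\HH^2(X,\Q)\to\HH^2(Y,\Q)$, proportional to $\varphi|_{\HH^2}$, with
\begin{equation}\label{eq:psi}
\Phi^\HH(x\cdot a)=\psi(x)\cdot\Phi^\HH(a)\qquad\text{for } x\in\HH^2(X),\ a\in \HH^*(X).
\end{equation}
We choose symplectic forms with $\sigma_Y=\psi(\sigma_X)$, and we put $\tau=\bar\sigma_Y-\bar\sigma_X\in\HH^2(W,\cO_W)$.

By the local Torelli theorem, $\psi$ identifies the deformation spaces of $X$ and $Y$. For corresponding deformations, $\Phi^\HH$ intertwines the Weil operators by Theorem~\ref{thm:llv}, so $\ch(E)$ remains a Hodge class. For $\kappa\in\HH^1(X,T_X)$, we denote by $\kappa_W\in\HH^1(W,T_W)$ the corresponding first-order deformation of $W$. In the situation of Theorem~\ref{thm:graded}(ii), we have $\psi=\id$ and $\kappa_W=(\kappa,\kappa)$.

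\subsection{Twisted deformations of the kernel}
Choose a formal arc in the deformation space, with tangent vector $\kappa$. It gives smooth proper formal schemes $\mathcal X$, $\mathcal Y$ and $\mathcal W=\mathcal X\times_\Lambda\mathcal Y$ over $\Lambda$. Let $W_k$ be the reduction of $\mathcal W$ modulo $t^{k+1}$.

Let $G$ be a perfect complex on $W$. We use the semiregularity theorem of Buchweitz--Flenner \cite{bf}, in Pridham's form \cite{pridham}: if $\ch(G)$ remains a Hodge class along $\mathcal W$, then the obstruction to extending any lift of $G$ from $W_k$ to $W_{k+1}$ lies in the kernel of the semiregularity map
\[
\Ext^2(G,G)\longrightarrow\bigoplus_p\HH^{p+2}(W,\Omega^p_W).
\]

\begin{lem}\label{lem:semireg}
If $G$ is the kernel of an equivalence, its semiregularity map is injective.
\end{lem}

\begin{proof}
Under the Hochschild--Kostant--Rosenberg isomorphism, this map is the trace map $\Ext^2(G,G)\to\mathrm{HH}_{-2}(W)$, and the trace is linear over $\mathrm{HH}^*(W)$ \cite{bf2}. Since $G$ defines an equivalence, every element of $\Ext^2(G,G)$ is of the form $(1\otimes\eta)\cdot\id_G$ with $\eta\in\mathrm{HH}^2(Y)$. The trace of this element is $(1\otimes\eta)\cap\ch(G)$.

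The tensor $\ch(G)\in\mathrm{HH}_*(X)\otimes\mathrm{HH}_*(Y)$ is non-degenerate. So if the trace vanishes, $\eta$ annihilates $\mathrm{HH}_*(Y)$. As $\omega_Y$ is trivial, this module is free over $\mathrm{HH}^*(Y)$, and $\eta=0$.
\end{proof}

Choose an ample line bundle $L$ on $X$ such that $\psi(c_1(L))=c_1(L')$ for a line bundle $L'$ on $Y$, and put $M=L^{-1}\boxtimes L'$. By \eqref{eq:psi}, $c_1(M)\cdot\ch(E)=0$ in cohomology. Thus for each $m\in\Z$, the complex $E\otimes M^m$ is the kernel of an equivalence and has the same cohomological Chern character as $E$. By Lemma~\ref{lem:semireg}, all its lifts along $\mathcal W$ are unobstructed.

We now interpolate in $m$. Lift the transition functions of $M^{-1}$ on an affine cover to units $\tilde g_{ij}$ on $\mathcal W$. Their coboundary $\gamma$ has values in $1+t\cO_{\mathcal W}$. For an indeterminate $s$, the formula $\gamma^s=\exp(s\log\gamma)$ defines a $2$-cocycle on each $W_k\times\mathbb A^1_s$, which is trivial modulo $t$. We consider sheaves and perfect complexes twisted by this cocycle.

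At $s=m\in\Z$, the units $\tilde g_{ij}^{\,m}$ define a twisted invertible sheaf lifting $M^{-m}$. Tensoring with it identifies the untwisted lifts of $G\otimes M^m$ with the $\gamma^m$-twisted lifts of $G$.

\begin{lem}\label{lem:lift}
For every $s\in\C$, the complex $E$ lifts to a $\gamma^s$-twisted perfect complex $\mathcal E$ on $\mathcal W$.
\end{lem}

\begin{proof}
Suppose that $E\otimes\C[s]$ has been lifted to a twisted perfect complex on $W_k\times\mathbb A^1$. The obstruction to lifting it one step further lies in $\Ext^2(E,E)\otimes\C[s]$, and its formation commutes with specialization of $s$ (see \cite{lieblich,lowen} for the obstruction theory). By the preceding discussion, this polynomial vanishes at every integer, so it is zero. We conclude by induction on $k$, specializing $s$ and passing to the limit.
\end{proof}

\subsection{Supports of twisted sheaves}
We have $\kappa_W\ctr c_1(M)=u(\kappa)\tau$ for a non-zero linear form~$u$. The pairs $(\kappa,su(\kappa))$ therefore contain a dense open subset of $\HH^1(X,T_X)\oplus\C$. For each pair of rational Hodge classes $a,a'$ on $W$, consider the linear subspace
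\[
\{(\kappa',u')\ :\ \kappa'_W\ctr a+u'\,\tau\cdot a'=0\}.
\]
We fix $\kappa$ and $s$ such that $(\kappa,su(\kappa))$ lies in none of the countably many proper subspaces of this form.

\begin{lem}\label{lem:support}
Let $\mathcal G$ be a $\gamma^{\pm s}$-twisted coherent sheaf on $\mathcal W$ without $t$-torsion, and let $Z$ be an irreducible component of the support of $G=\mathcal G/t\mathcal G$. Then $Z$ is isotropic for $\sigma_Y-\sigma_X$, and so $\dim Z\le 2n$. In the situation of Theorem~\ref{thm:graded}(ii), both projections $Z\to X$ are finite.
\end{lem}

\begin{proof}
We first reduce to the case where $Z$ has maximal dimension. Let $r$ be its codimension and $w$ its generic point. The module $\mathcal G_w$ is Cohen--Macaulay of dimension one over a regular local ring of dimension $r+1$. Hence $\mathcal Ext^r(\mathcal G,\cO_{\mathcal W})$ is non-zero and without $t$-torsion at $w$. At a point of $W$ of codimension less than $r$, the stalk of $\mathcal G$ has projective dimension less than $r$, so this sheaf vanishes there. We may therefore replace $\mathcal G$ with $\mathcal Ext^r(\mathcal G,\cO_{\mathcal W})$ modulo $t$-torsion.

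For $m\in\Z$, the first-order obstruction to a $\gamma^m$-twisted lift of $G$ is
\[
\kappa_W\ctr\mathrm{at}(G\otimes M^m)=\kappa_W\ctr\mathrm{at}(G)+m\,u(\kappa)\,\tau\cdot\id_G,
\]
where $\mathrm{at}$ is the suitably normalized Atiyah class \cite{ht}. The obstruction is polynomial in the exponent, so the right-hand side also computes it for the exponent $\pm s$, where it vanishes. Applying the semiregularity map gives
\[
\kappa_W\ctr\ch_{p+1}(G)\pm su(\kappa)\,\tau\cdot\ch_p(G)=0\qquad\text{for all }p.
\]
By the choice of $\kappa$ and $s$, the class $\ch(G)$ is killed by $\tau$ and by all the $\kappa'_W$.

Write $\ch_r(G)=\sum m_j[Z_j]$ with $m_j>0$. Then $Z$ is one of the $Z_j$. Put $d=\dim Z$ and let $\omega$ be a K\"ahler form on $W$. Isotropy is automatic for $d\le 1$. For $d\ge2$ we have
\[
\sum_j m_j\int_{Z_j}\bar\tau\wedge\tau\wedge\omega^{d-2}=0,
\]
and each integrand is non-negative. Hence $\sigma_Y-\sigma_X$ vanishes on the smooth locus of each $Z_j$.

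Now suppose that $X=Y$ and $\psi=\id$. We follow Verbitsky's argument \cite{verb-tri}. Choose a hyper-K\"ahler structure $(g,I,J)$ on $X$, where $I$ is the given complex structure and $\omega_J$ is a multiple of $\operatorname{Re}\sigma_X$. Give $W$ the product structure. Contraction with $\kappa'_W$, for $\kappa'=\sigma_X^{-1}\omega_I$, is a multiple of the lowering operator for the action of $\mathrm{SU}(2)$ on $\HH^*(W)$. The class $\ch_r(G)$ has weight zero and is killed by this operator, so it is $\mathrm{SU}(2)$-invariant. Thus
\[
\sum_j m_j\int_{Z_j}\omega_J^d=\sum_j m_j\int_{Z_j}\omega_I^d=d!\sum_j m_j\operatorname{vol}(Z_j).
\]
By the equality case of Wirtinger's inequality, the tangent spaces of $Z$ at smooth points are stable under $J$. On them we have $p_1^*\omega_J=p_2^*\omega_J$, hence $p_1^*g=p_2^*g$, hence $p_1^*\omega_I=p_2^*\omega_I$. The last equality then holds on a resolution of $Z$. Every curve in $Z$ is the image of a curve in the resolution, so it has the same degree for both forms. No curve is therefore contracted by either projection.
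\end{proof}

\subsection{Proof of Theorem~\ref{thm:graded}}
Let $\mathcal E$ be as in Lemma~\ref{lem:lift}. Let $\mathcal G^i$ be the quotient of $\mathcal H^i(\mathcal E)$ by its $t$-torsion, and put $G^i=\mathcal G^i/t\mathcal G^i$. The derived restriction to $W$ of a coherent $t$-torsion sheaf has class zero in $K_0(W)$, so
\begin{equation}\label{eq:class}
[E]=\sum_i(-1)^i[G^i]\quad\text{in }K_0(W).
\end{equation}
Let $Z$ be the union of the supports of the $G^i$. By Lemma~\ref{lem:support}, $Z$ is finite over a dense open subset $U\subset X$. In case (ii) we take $U=X$.

\medskip\noindent\emph{Step 1: the fibres of $\mathcal E$.}
Fix a closed point $x\in U$ and put $A=\widehat\cO_{\mathcal X,x}$. Let $P$ be the direct sum of the completed stalks of $\mathcal E$ at the finitely many points $w\in Z$ above $x$. Its cohomology modules modulo $t$-torsion are $M^i=\bigoplus_w\widehat{\mathcal G}^i_w$, and they are finite over $A$. So $P[1/t]$ is a perfect complex over the regular domain $A[1/t]$. We claim that its derived fibre at each maximal ideal is one-dimensional.

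A maximal ideal has residue field $k'$ finite over $\C((t))$. It defines a point of $\mathcal X$ that lifts $x$ and has values in the valuation ring $\Lambda'$ of $k'$. Restricting $\mathcal E$ to this point gives a twisted perfect complex $\mathcal E'$ on $\mathcal Y_{\Lambda'}$ with special fibre $\Phi(\cO_x)$.

Away from the points $w$, the cohomology sheaves of $\mathcal E'$ are $t$-torsion. They are not $t$-torsion everywhere, because $[\Phi(\cO_x)]\ne0$ in $K_0(Y)$. Let $P'$ be the sum of the completed stalks of $\mathcal E'$ at the points $w$, with $t$ inverted. This is the fibre in question. It is a non-zero complex with cohomology of finite length over $B=\prod_w\widehat\cO_{\mathcal Y_{\Lambda'},w}[1/t]$, and
\[
\RHom_B(P',P')=\RHom(\mathcal E',\mathcal E')\otimes_{\Lambda'}k'.
\]
Indeed, the cohomology sheaves of $\mathrm R\mathcal Hom(\mathcal E',\mathcal E')$ are, modulo $t$-torsion, finite over $\Lambda'$ and supported at the points $w$.

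The complex $\RHom(\mathcal E',\mathcal E')$ is perfect over $\Lambda'$, with special fibre $\RHom(\cO_x,\cO_x)$. By semicontinuity, $P'$ has no negative self-extensions and $\End(P')=k'$. In particular $P'$ is supported at a single maximal ideal of $B$. It has only one cohomology module, since otherwise a non-zero map from the highest one to the lowest one would give a negative self-extension. That module has no non-zero nilpotent endomorphism, so it is simple, and it equals $k'$. This proves the claim.

\medskip\noindent\emph{Step 2: the support is a graph.}
By Step 1, $P[1/t]$ is a shifted invertible module. So there is exactly one point $w$ above $x$, exactly one $M^i$ is non-zero, and this $M^i$ is torsion-free of rank one over $A$. The sets of $x$ corresponding to the various $i$ are closed and disjoint in $U$, so the index $i=i_0$ does not depend on $x$.

Since $A$ is normal, $\End_A(M^{i_0})=A$. The scheme-theoretic support of $\mathcal G^{i_0}$ therefore maps isomorphically to $\mathcal X$ over $U$. Its special fibre is the graph of a morphism $f\colon U\to Y$, and $G^{i_0}$ has generic rank one along this graph.

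\medskip\noindent\emph{Step 3: proof of (i).}
By \eqref{eq:class}, the component of $v(E)$ in $\CH^{2n}(W)$ is, up to sign, the closure of the graph of $f$ plus a combination of isotropic subvarieties that do not dominate $X$. On those subvarieties $\sigma_Y^n=\sigma_X^n=0$, so they do not dominate $Y$ either. Hence $\Phi^\HH[\pt]=\pm[\pt]$ and $\Phi^\HH(1)=\pm\deg f$. As $\Phi^\HH$ preserves the Mukai pairing, $\deg f=1$.

\medskip\noindent\emph{Step 4: proof of (ii).}
Here $f\colon X\to X$ is finite and birational, hence an automorphism. We view $\mathcal G^{i_0}$ as a torsion-free twisted sheaf of rank one on the regular formal scheme $\mathcal X$. Its double dual is invertible, and by Step 1 it differs from $\mathcal G^{i_0}$ by $t$-torsion. So \eqref{eq:class} becomes $[E]=\pm[(\id,f)_*N]$ for a line bundle $N$ on $X$, and
\[
v(E)=\pm f_*\circ\exp(c_1(N))\quad\text{in }\CH^*(X\times X).
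\]
The condition $\Phi^\HH=\id$ forces the sign to be $+$, the class $c_1(N)\in\NS(X)_\Q$ to vanish, and $f$ to act trivially on cohomology.\qed

\section{Units and $\mathfrak{sl}_2$-triples}

We now turn relations in a group into relations in a Lie algebra. An \emph{$\mathfrak{sl}_2$-triple} in an associative algebra is a triple $(e,h,f)$ with $[e,f]=h$, $[h,e]=2e$ and $[h,f]=-2f$.

\subsection{An algebraic statement}
Let $K$ be a real quadratic field and let $\mathfrak q\subset\cO_K$ be a non-zero ideal. Let $R$ be an associative $\Q$-algebra, possibly of infinite dimension. Let $e,f\colon K\to R$ be $\Q$-linear maps, the image of each consisting of pairwise commuting nilpotent elements. A word in symbols $x(a)$ and $y(b)$, with $a,b\in\mathfrak q$, can be evaluated both in $\SL_2(K)$ and in $R^\times$:
\[
x(a)\mapsto\begin{pmatrix}1&a\\0&1\end{pmatrix},\quad y(b)\mapsto\begin{pmatrix}1&0\\b&1\end{pmatrix};\qquad
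x(a)\mapsto\exp e(a),\quad y(b)\mapsto\exp f(b).
\]

\begin{prop}\label{prop:units}
Suppose that the words which are trivial in $\SL_2(K)$ take only finitely many values in $R^\times$. Then $(e(a),[e(a),f(1/a)],f(1/a))$ is an $\mathfrak{sl}_2$-triple for every $a\in K^\times$.
\end{prop}

\begin{proof}
Let $N$ be the number of these values. Take $0\ne a\in\mathfrak q$ and a unit $\varepsilon$ of norm one with $\varepsilon\equiv1 \bmod a\mathfrak q$. Then $b=(\varepsilon-1)/a$ lies in $\mathfrak q$, and the word
\[
y(-b/\varepsilon)\,x(a)\,y(b)\,x(-a/\varepsilon)
\]
evaluates to $\mathrm{diag}(\varepsilon,\varepsilon^{-1})$ in $\SL_2(K)$. Let $T(a,\varepsilon)$ be its value in $R^\times$. For fixed $\varepsilon$, it takes at most $N$ values as $a$ varies.

Write $a_1,a_2$ for the images of $a$ under the two embeddings of $K$ in $\C$. In $R_\C$ we have
\[
e(a)=a_1e_1+a_2e_2,\qquad f(b)=b_1f_1+b_2f_2,
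\]
where $e_1,e_2$ are commuting nilpotent elements, and so are $f_1,f_2$. Put $z=\varepsilon_1=\varepsilon_2^{-1}$. Then $T(a,\varepsilon)=\mathbf T(a_1,a_2,z)$ for a Laurent polynomial $\mathbf T$ with coefficients in $R_\C$.

Given $N+1$ non-zero elements of $\mathfrak q$, infinitely many units $\varepsilon$ satisfy the congruences for all of them. Two of these elements therefore give the same Laurent polynomial $\mathbf T(a_1,a_2,\cdot)$ in $z$. So this Laurent polynomial takes at most $N$ values as $a$ runs through $\mathfrak q\smallsetminus\{0\}$. That set is Zariski dense in $(\C^\times)^2$, so $\mathbf T$ is independent of $a_1$ and $a_2$.

We differentiate at $z=1$, using $b_1=(z-1)/a_1$ and $b_2=(z^{-1}-1)/a_2$. We find that
\begin{equation}\label{eq:derivative}
\bigl(\exp\ad(a_1e_1+a_2e_2)-1\bigr)\Bigl(\frac{f_1}{a_1}-\frac{f_2}{a_2}\Bigr)+a_1e_1-a_2e_2
\end{equation}
is independent of $a_1$ and $a_2$. The coefficients of $a_2/a_1$ and $a_1/a_2$ give
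\[
[e_2,f_1]=[e_1,f_2]=0.
\]
The coefficient of $a_i$ in \eqref{eq:derivative} then gives $[e_i,[e_i,f_i]]=-2e_i$. The hypothesis is symmetric in $e$ and $f$, because conjugation by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ exchanges the two families of elementary matrices. So we also have $[f_i,[f_i,e_i]]=-2f_i$.

Thus $(e_i,[e_i,f_i],f_i)$, for $i=1,2$, are two commuting $\mathfrak{sl}_2$-triples, and the statement follows.
\end{proof}

\subsection{Application to equivalences of non-zero rank}
We return to the situation of Theorem~\ref{thm:main}. Let $F\in\CH^*(X\times Y)$ be the Mukai vector of the kernel of $\Phi$, and let $R=\CH^*(X\times X)$, a ring under composition.

\begin{prop}\label{prop:triple}
There is a class $\lambda\in\NS(Y)_\Q$ with $q(\lambda)\ne0$ such that $e=\ell$ and $f=F^{-1}\circ\lambda\circ F$ belong to an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $R$.
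\end{prop}

\begin{proof}
There is an anisotropic plane $P\subset\NS(X)_\Q$ containing $\ell$, necessarily of signature $(1,1)$. This is clear if $\rho=2$. If $\rho\ge3$, a definite binary form represents infinitely many square classes, so we can choose $x\perp\ell$ such that $-q(\ell)q(x)$ is not a square.

By Lemma~\ref{lem:cusps}, $\beta$ and $c$ span a hyperbolic plane. Its orthogonal complement maps isometrically onto $\beta^\perp/\Q\beta=\HH^2(X,\Q)$, and we regard $P$ as a subspace of this complement.

The form on $P$ is a multiple of the norm form of a real quadratic field $K$. So $\langle\beta,c\rangle\oplus P$ is similar to the space of matrices $\left(\begin{smallmatrix}x&z\\ \bar z&y\end{smallmatrix}\right)$, with $x,y\in\Q$ and $z\in K$, equipped with the determinant. The group $\SL_2(K)$ acts on this space by $m\mapsto g\,m\,{}^t\bar g$. We obtain a homomorphism $\mathfrak{sl}_2(K)\to\mathfrak{so}(\widetilde\HH(X))$ that maps the upper and lower nilpotent subalgebras isomorphically onto $\beta\wedge P$ and $c\wedge P$. As $\SL_2$ is simply connected, this integrates to an action of $\SL_2(K)$ on $\HH^*(X,\Q)$.

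By Theorem~\ref{thm:llv}, the upper and lower elementary matrices act as
\[
\exp\mu(a)\qquad\text{and}\qquad(\Phi^\HH)^{-1}\circ\exp\nu(b)\circ\Phi^\HH.
\]
Here $\mu\colon K\to\NS(X)_\Q$ is a linear isomorphism onto $P$, and $\nu\colon K\to\NS(Y)_\Q$ is a linear isomorphism onto an anisotropic plane. Put $e(a)=\mu(a)$ and $f(b)=F^{-1}\circ\nu(b)\circ F$ in $R$, and choose an ideal $\mathfrak q$ on which $\mu$ and $\nu$ take integral values.

For $a,b\in\mathfrak q$, the elements $\exp e(a)$ and $\exp f(b)$ are Mukai vectors of autoequivalences of $\Db(X)$. A word that is trivial in $\SL_2(K)$ thus evaluates to the Mukai vector of a cohomologically trivial autoequivalence. By Theorem~\ref{thm:graded}(ii), this is the graph of an automorphism acting trivially on cohomology. There are only finitely many such automorphisms \cite[Proposition~9.1]{huy-basic}. So Proposition~\ref{prop:units} applies, and we take $a=\mu^{-1}(\ell)$ and $\lambda=\nu(1/a)$.
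\end{proof}

\section{Chow--K\"unneth decompositions}

It remains to replace the triple of Proposition~\ref{prop:triple} with a homogeneous one, and to compare the results on $X$ and $Y$.

\subsection{Homogeneous triples}
Let $\mathfrak l=\{\gamma\in R:\gamma^\dagger=-\gamma\}$. This is a graded Lie subalgebra of $R$. It contains the triple of Proposition~\ref{prop:triple}, because $F^\dagger=F^{-1}$. The following is an adaptation of an argument of Kostant \cite[\S3]{kostant}.

\begin{lem}\label{lem:homog}
Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\mathfrak l$, where $e$ is a divisor class with $q(e)\ne0$. There is an element $u\in R^\times$ that commutes with $e$ and satisfies $u^\dagger=u^{-1}$, such that $uhu^{-1}$ has degree $0$ and $ufu^{-1}$ has degree $-1$.

Let $\pi^i$ be the spectral projector of $uhu^{-1}$ for the eigenvalue $i-2n$. The $\pi^i$ form a self-dual Chow--K\"unneth decomposition, and $e^{2n-i}\colon\h^i(X)\to\h^{4n-i}(X)(2n-i)$ is an isomorphism for $i\le 2n$.
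\end{lem}

\begin{proof}
We have $e^{2n+1}=0$. The quotient of $U(\mathfrak{sl}_2)$ by the two-sided ideal generated by $e^{2n+1}$ is the product of the matrix algebras of sizes $1,\dots,2n+1$. So $h$ is semisimple, with integer eigenvalues in $[-2n,2n]$. It also follows that $R$ and $\mathfrak l$ are direct sums of irreducible $\mathfrak{sl}_2$-modules of bounded dimension under the adjoint action.

Let $\mathfrak u=\ker(\ad e)\cap[e,\mathfrak l]$. This is the span of the highest weight vectors of positive weight in $\mathfrak l$. It is a nilpotent Lie algebra, its elements are nilpotent in $R$, and $\ad h$ is invertible on it. By induction on the weight, every element of $h+\mathfrak u$ is conjugate to $h$ under $\exp\mathfrak u$.

The component of degree $0$ of $h$ is $h_0=[e,f_{-1}]$. Taking the component of degree $1$ in $[h,e]=2e$ gives $[h_0,e]=2e$. Hence $h_0-h\in\mathfrak u$, and $h_0=uhu^{-1}$ for some $u\in\exp\mathfrak u$. Both $ufu^{-1}$ and its component of degree $-1$ complete $(e,h_0)$ to a triple. Their difference commutes with $e$ and has weight $-2$ for $h_0$, so it is zero.

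The $\pi^i$ are polynomials in $h_0$, so they have degree $0$. The equality ${}^th_0=-h_0$ gives ${}^t\pi^i=\pi^{4n-i}$. By the representation theory of $\mathfrak{sl}_2$, the map $e^{2n-i}$ from the image of $\pi^i$ to that of $\pi^{4n-i}$ has an inverse in the algebra generated by the homogeneous triple. This gives the Lefschetz isomorphisms.

Finally, since $q(e)\ne0$, the class $e$ also belongs to a triple in $\End\HH^*(X,\Q)$ whose semisimple element $h_{\deg}$ acts on $\HH^i$ by $i-2n$. As above, the difference between the action of $h_0$ and $h_{\deg}$ is a sum of terms of positive weight for $h_{\deg}$. This difference preserves degrees, so it is zero. Thus $\pi^i$ acts as the projector onto $\HH^i(X,\Q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proof}
Let $(e,h,f)$ be the triple of Proposition~\ref{prop:triple}. On $Y$ we have the triple
\[
(\lambda,\ -FhF^{-1},\ FeF^{-1}).
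\]
Applying Lemma~\ref{lem:homog} to both gives elements $u_X$, $u_Y$ and decompositions $(\pi_X^i)$, $(\pi_Y^i)$. With $\ell'=-\lambda$, this proves (i).

The element $w=\exp(e)\exp(-f)\exp(e)$ satisfies $wew^{-1}=-f$, $whw^{-1}=-h$ and $w^\dagger=w^{-1}$. We define
\[
\Theta=u_Y\circ F\circ w\circ u_X^{-1}.
\]
It conjugates $\ell$ to $\ell'$, and it conjugates $u_Xhu_X^{-1}$ to $u_Y(-FhF^{-1})u_Y^{-1}$. This proves (ii). Moreover $\Theta^\dagger=\Theta^{-1}$, so the component of degree $0$ of $\Theta^{-1}$ is ${}^t\Theta_0$.

For (iii), we argue by weights as in \cite[\S1.2]{fv}. Let $i\le 2n$. Self-duality and (i) give
\begin{equation}\label{eq:hom}
\Hom\bigl(\h^i(X),\h^i(Y)(k)\bigr)=\CH^{2n+k}\bigl(\h^{4n-i}(X)\otimes\h^i(Y)\bigr)\simeq\CH^{i+k}\bigl(\h^i(X)\otimes\h^i(Y)\bigr).
\end{equation}
The motive $\h^i(X)\otimes\h^i(Y)$ is a summand of $\h(X\times Y)$ with cohomology only in degree $2i$. The groups $\CH^0(X\times Y)$ and $\CH^1(X\times Y)$ inject into cohomology. So \eqref{eq:hom} vanishes whenever $k<0$ and $i+k\le1$, and in particular for all $k<0$ if $i\le2$. The same holds with $X$ and $Y$ exchanged, and by (i) it holds with $4n-i$ in place of $i$.

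On these summands, $\Theta$ and $\Theta^{-1}$ therefore have no components of negative degree. Taking components of degree $0$ in $\Theta^{-1}\circ\Theta=\id$ and $\Theta\circ\Theta^{-1}=\id$ shows that $\Theta_0$ and ${}^t\Theta_0$ are mutually inverse there. This proves (iii). The same argument would apply to every $i$ if one knew that $\CH^j(\h^{4n}(X\times Y))=0$ for $j<2n$, as Murre's conjecture predicts.

For (iv), suppose that $\h^i(X)$ is finite-dimensional. By (ii), $\h^i(Y)$ is a summand of a finite sum of Tate twists of $\h^i(X)$, so it is finite-dimensional too. Also by (ii), $\Theta$ preserves cohomological degrees, so it acts on cohomology as $\Theta_0$ does. Thus ${}^t\Theta_0\circ\Theta_0$ and $\Theta_0\circ{}^t\Theta_0$ are homologically equivalent to the identity. By Kimura's nilpotence theorem \cite{kimura}, they are invertible on $\h^i(X)$ and $\h^i(Y)$ respectively.\qed

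\subsection{Proof of Corollary~\ref{cor:main}}
The variety $Y$ is hyper-K\"ahler by \cite{hnw}, and \eqref{star} holds. Let $\Phi\colon\Db(X)\to\Db(Y)$ be an equivalence. If its rank is non-zero, Theorem~\ref{thm:main} applies. Otherwise, by Lemma~\ref{lem:cusps} we may assume that $\Phi^\HH$ preserves degrees. Then $X$ and $Y$ are birational by Theorem~\ref{thm:graded}(i). Birational hyper-K\"ahler varieties have isomorphic Chow motives as Frobenius algebra objects by the work of Rie\ss\ \cite{riess}; see \cite[\S4.3]{fv}.\qed

\end{document}
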